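\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\underline{k}}

\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The equivariant Euler characteristic by double counting]{The equivariant Euler characteristic of $\CM_{g,n}$ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce Gorsky's formula for the $S_n$-equivariant Euler characteristic of $\CM_{g,n}$ from one double count of cyclic quotients of colored curves.
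\end{abstract}

\maketitle

\section{Introduction}

Fix $g\ge 2$, and let $\CM_{g,n}$ be the coarse moduli space of smooth complex curves of genus $g$ with $n$ distinct labeled points. Relabeling makes its rational cohomology a representation of $S_n$. Replacing each irreducible representation $V_\nu$ in $\sum_i(-1)^i\Hh^i(\CM_{g,n})$ by the Schur function $s_\nu(x_1,x_2,\ldots)$, one obtains a symmetric function $\chi^{S_n}(\CM_{g,n})$. Gorsky \cite{gorsky} expressed it in terms of the power sums $p_j=\sum_{i\ge1}x_i^j$. We give a simpler proof of his formula.

A \emph{type} is a tuple of integers $\kk=(k_1,\ldots,k_r)$, $r\ge1$, such that $k_j\ge0$ for $j<r$, $k_j=0$ for $j\nmid r$, and
\begin{equation}
\label{eq:type}
\sum_{j=1}^{r} jk_j=2-2g,\qquad \sum_{j=1}^{r} k_j=2-2h\quad\text{for an integer }h\ge 0.
\end{equation}
Given a type, let $\lambda=(\lambda_1\le\ldots\le\lambda_s)$ be the sequence in which each $j<r$ occurs $k_j$ times, and put $\gamma=\gcd(r,\lambda_1,\ldots,\lambda_s)$ and $\kk!=k_1!\cdots k_{r-1}!$. Let $N(r;\lambda)$ be the number of solutions of $a_1+\ldots+a_s=0$ in $\ZZ/r\ZZ$ with $\gcd(a_i,r)=\lambda_i$ for all $i$.

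\begin{theorem}[Gorsky]
\label{main}
There are finitely many types, and
$$
\sum_{n=0}^{\infty}t^n\chi^{S_n}(\CM_{g,n})=\sum_{\kk}c_{\kk}\prod_{j=1}^{r}(1+p_jt^j)^{k_j},
$$
where
\begin{equation}
\label{eq:c}
c_{\kk}=\chi^{orb}(\CM_{h,s})\,\frac{E_{\kk}}{r\cdot\kk!},\qquad
E_{\kk}=N(r;\lambda)\,r^{2h}\prod_{q\mid\gamma,\ q\text{ prime}}(1-q^{-2h}).
\end{equation}
\end{theorem}

Here $\chi^{orb}$ is the orbifold Euler characteristic. For numerical work one substitutes the value $\chi^{orb}(\CM_{h,s})=(-1)^s(2h-1)(2h+s-3)!\,B_{2h}/(2h)!$ found by Harer and Zagier \cite{harzag}. The proof does not use this value.

\begin{corollary}
\label{cor}
The series in Theorem \ref{main} is rational in $t$, and its coefficients belong to $\QQ[p_1,\ldots,p_{4g+2}]$.\footnote{We correct two misprints in the arXiv version of \cite{gorsky}. It has $h=\frac12(1-\sum k_j)$ in the theorem, although its Riemann--Hurwitz computation gives \eqref{eq:type}. It also has $\ZZ$ for $\QQ$ in the corollary, although $p_4$ occurs in $\chi^{S_4}(\CM_{2,4})$ with coefficient $\frac12$. Including $r$ in the definition of $\gamma$ matters only when $s=0$.}
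\end{corollary}

The proof in \cite{gorsky} is the only one for general $g$ that we know of. It first computes the equivariant Euler characteristic of a configuration space modulo a finite group, using the Frobenius character formula, the Lefschetz theorem and an analysis of fixed loci. (An earlier derivation \cite{gorsky2} of this step used Adams operations.) It then integrates the answer along $\CM_{g,n}\to\CM_g$. Finally, it evaluates the orbifold Euler characteristics of moduli spaces of curves with an automorphism, quoting a count of covers from \cite{harzag}.

We compare coefficients of \emph{monomials} in the $x_i$ instead. On the left, each of them is the ordinary Euler characteristic of a moduli space of curves with colored points, so nothing equivariant remains to be computed. Taking the quotient by an automorphism relates this space directly to the spaces $\CM_{h,s+m}$, by correspondences with finite fibers. Counting these fibers gives the formula: for instance, a factor $1+p_j$ with $j<r$ lists the ways to color an orbit of length $j$. Thus we need no traces, no fixed point theorem, no equivariant formula for configuration spaces and no fibration over $\CM_g$. The count of covers is proved below.

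The ingredients are classical, and only their use in this proof is meant to be new. Power sums as weights of invariant colorings come from Redfield--P\'olya enumeration \cite{polya}; see \cite{kansong} for other applications of it to moduli of curves. Recovering an equivariant invariant from quotients by Young subgroups is a standard device, used for example in \cite{calleja}. Harer and Zagier \cite{harzag} and Bini and Harer \cite{binihar} computed the non-equivariant Euler characteristics by summing over cyclic quotients, by means of Brown's formula for mapping class groups. Mednykh and Nedela \cite{medned}, following Liskovets, count unrooted maps by a similar sum. Lemmas \ref{lem:binom} and \ref{lem:covers} are known from \cite{harzag}.

Section \ref{sec:euler} contains two short lemmas on Euler characteristics. In Section \ref{sec:curves} we count cyclic covers, carry out the double count (Theorem \ref{th:count}) and sum the result.

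\section{Euler characteristics}
\label{sec:euler}

Varieties are complex and quasi-projective, and curves are smooth, projective and connected. The Euler characteristic of varieties extends additively to constructible sets, so a constructible function $\phi:X\to\QQ$ has an integral $\int_X\phi\,d\chi=\sum_a a\,\chi(\phi^{-1}(a))$. We use the Fubini formula \cite{mcph,viro}: for any morphism $X\to Y$, the integrals of $\phi$ over the fibers form a constructible function on $Y$, whose integral equals $\int_X\phi\,d\chi$. By definition,
$$
\chi^{orb}(\CM_{h,s})=\int_{B\in\CM_{h,s}}\frac{d\chi}{|\Aut B|}\qquad(2-2h-s<0).
$$

For a sequence $\mu=(\mu_1,\mu_2,\ldots)$ of nonnegative integers with sum $n$, let $S_\mu=\prod_i S_{\mu_i}\subset S_n$. We write $[x^\mu]$ for the coefficient of $x^\mu=\prod_i x_i^{\mu_i}$.

\begin{lemma}
\label{lem:young}
One has $[x^\mu]\,\chi^{S_n}(\CM_{g,n})=\chi(\CM_{g,n}/S_\mu)$.
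\end{lemma}

\begin{proof}
By Young's rule \cite[\S4.3]{fulhar}, the Kostka number $[x^\mu]\,s_\nu$ equals $\dim V_\nu^{S_\mu}$. Hence the left side is $\sum_i(-1)^i\dim\Hh^i(\CM_{g,n})^{S_\mu}$. The invariants of a finite group in rational cohomology are the cohomology of the quotient.
\end{proof}

\begin{lemma}
\label{lem:binom}
If $2-2h-s<0$, then
$$
\sum_{m=0}^{\infty}\chi^{orb}(\CM_{h,s+m})\frac{u^m}{m!}=\chi^{orb}(\CM_{h,s})\,(1+u)^{2-2h-s}.
$$
\end{lemma}

\begin{proof}
The fiber of $\CM_{h,s+1}\to\CM_{h,s}$ over $B$ is $U/G$, where $U$ is the complement of the marked points and $G=\Aut B$. An orbit $Gz$ has weight $1/|G_z|=|Gz|/|G|$, so the integral over this fiber is $\chi(U)/|G|$. Therefore $\chi^{orb}(\CM_{h,s+1})=(2-2h-s)\chi^{orb}(\CM_{h,s})$. Iterating gives the binomial series.
\end{proof}

\section{Moduli spaces of colored curves}
\label{sec:curves}

For any type, \eqref{eq:type} gives
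$$
k_r=2-2h-s<0,\qquad \frac{2g-2}{r}=2h-2+\sum_{i=1}^{s}\Bigl(1-\frac{1}{e_i}\Bigr),
$$
where the $e_i=r/\lambda_i$ are integers greater than $1$. A positive number of the latter form is at least $1/42$; this is the elementary inequality behind Hurwitz's bound \cite[\S III.3]{miranda}. Hence $r\le84(g-1)$. Since also $2h+s/2\le 2g$, there are finitely many types.

\begin{definition}
Let $D$ be a curve of genus $h$ with distinct points $b_1,\ldots,b_s$. A \emph{$\kk$-cover} of $(D,b_1,\ldots,b_s)$ consists of a curve $C$, an automorphism $\tau$ of $C$ of order $r$, and a map $\pi:C\to D$ of degree $r$ with $\pi\tau=\pi$, such that $|\pi^{-1}(b_i)|=\lambda_i$ and $\pi$ is unramified over all other points. Isomorphisms of covers must respect both $\tau$ and $\pi$.
\end{definition}

In this situation $\pi$ identifies $D$ with $C/\tau$. The genus of $C$ is $g$, because $\chi(C)=rk_r+\sum\lambda_i=2-2g$.

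\begin{lemma}
\label{lem:covers}
Up to isomorphism, $(D,b_1,\ldots,b_s)$ has exactly $E_{\kk}$ different $\kk$-covers.
\end{lemma}

\begin{proof}
The group $H=\Hh_1(D\setminus\{b_1,\ldots,b_s\},\ZZ)$ is generated by $2h$ handle classes and by small loops $\ell_i$ around the $b_i$, with the single relation $\sum\ell_i=0$. By the Riemann existence theorem \cite[\S III.4]{miranda}, monodromy identifies the isomorphism classes of $\kk$-covers with the surjections $\rho:H\to\ZZ/r\ZZ$ such that $\gcd(\rho(\ell_i),r)=\lambda_i$.

There are $N(r;\lambda)$ choices for the values $\rho(\ell_i)$, and they always generate the subgroup $\gamma\ZZ/r\ZZ$. So $\rho$ is surjective exactly when no prime $q\mid\gamma$ divides all of its $2h$ values on the handle classes. By the Chinese remainder theorem, this leaves $r^{2h}\prod_{q\mid\gamma}(1-q^{-2h})$ choices for those values.
\end{proof}

A \emph{coloring} of a curve $C$ is a function $f:C\to\{0,1,2,\ldots\}$ with finite support. Its \emph{weight} is $\prod_{z\in C}x_{f(z)}$, where $x_0=1$. Fix $\mu$. The points of $X=\CM_{g,n}/S_\mu$ are the isomorphism classes of colored curves $A=(C,f)$ of genus $g$ and weight $x^\mu$. We write $\Aut A$ for the finite group of automorphisms of $C$ preserving $f$.

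Let $\tau\in\Aut A$ have order $r$. Call a $\tau$-orbit \emph{free} if it has $r$ points, and \emph{short} otherwise. For $j\le r$, let $k_j$ be the Euler characteristic of the set of orbits of length $j$ in $C/\tau$; for $j<r$ this is just their number. Then $\kk$ is a type, since the two sums in \eqref{eq:type} compute $\chi(C)$ and $\chi(C/\tau)$. If exactly $m$ free orbits have nonzero color, we say that $\tau$ has type $(\kk,m)$.

Let $P_{\kk,m}(A)$ be the proportion of elements of $\Aut A$ that have type $(\kk,m)$. It vanishes for $m>n$, and
\begin{equation}
\label{eq:one}
\sum_{\kk,m}P_{\kk,m}(A)=1.
\end{equation}

\begin{theorem}
\label{th:count}
For every type $\kk$ and every $m\ge0$, the function $P_{\kk,m}$ is constructible and
$$
\int_X P_{\kk,m}\,d\chi=\frac{E_{\kk}}{r\cdot\kk!}\cdot\frac{\chi^{orb}(\CM_{h,s+m})}{m!}\cdot[x^\mu]\Bigl(p_r^m\prod_{j<r}(1+p_j)^{k_j}\Bigr).
$$
\end{theorem}

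\begin{proof}
Put $Y=\CM_{h,s+m}$, and choose a representative for each point of $X$ and of $Y$. For $A=(C,f)\in X$ and $B=(D,b_1,\ldots,b_{s+m})\in Y$, let $I(A,B)$ be the finite set of pairs $(\tau,\pi)$ such that
\begin{itemize}
\item $\tau\in\Aut A$, and $(C,\tau,\pi)$ is a $\kk$-cover of $(D,b_1,\ldots,b_s)$;
\item the free orbits of nonzero color are exactly the fibers over $b_{s+1},\ldots,b_{s+m}$.
\end{itemize}
We will integrate the function
$$
K(A,B)=\frac{|I(A,B)|}{|\Aut A|\,|\Aut B|}
$$
over $X\times Y$ in both orders. It is constructible for the usual reason. Indeed, $X$ and $Y$ are images of varieties carrying families of pointed curves (take level structures), and maps of a fixed degree between members of such families form a scheme of finite type over the base. The three sets in the definition of $K$ are cut out of such schemes by constructible conditions, so Chevalley's theorem applies.

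\emph{Fix $A$.} An element of $I(A,B)$ gives an automorphism $\tau$ of type $(\kk,m)$ and a list of orbits $\pi^{-1}(b_1),\ldots,\pi^{-1}(b_{s+m})$. The list consists of the short orbits in order of length, followed by the free orbits of nonzero color. Every $\tau$ of type $(\kk,m)$ has $\kk!\,m!$ such lists. Each list makes $C/\tau$ a pointed curve. This curve is isomorphic to exactly one $B\in Y$, in $|\Aut B|$ ways, and these isomorphisms are the choices of $\pi$ that give the list. Hence
\begin{equation}
\label{eq:A}
\sum_{B\in Y}K(A,B)=\kk!\,m!\,P_{\kk,m}(A).
\end{equation}

\emph{Fix $B$.} The group $\Aut A$ acts on $I(A,B)$ by $\alpha\cdot(\tau,\pi)=(\alpha\tau\alpha^{-1},\pi\alpha^{-1})$. The stabilizer of $(\tau,\pi)$ is the deck group $\langle\tau\rangle$ of $\pi$, so this action has $r|I(A,B)|/|\Aut A|$ orbits. As $A$ runs through $X$, these orbits are the isomorphism classes of colored covers $(C,\tau,\pi,f)$ of weight $x^\mu$ that satisfy the two conditions above.

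A $\tau$-invariant coloring $f$ is the pullback of a unique coloring $\bar f$ of $D$, and isomorphisms of covers preserve pullbacks. So we may choose the class of the cover and the coloring $\bar f$ independently. By Lemma \ref{lem:covers} there are $E_{\kk}$ covers. The coloring $\bar f$ is arbitrary at $b_1,\ldots,b_s$, nonzero at $b_{s+1},\ldots,b_{s+m}$, and zero elsewhere. A point of color $i$ with $j$ preimages contributes $x_i^j$ to the weight of $f$. As $\sum_{i\ge0}x_i^j=1+p_j$ and $\sum_{i\ge1}x_i^r=p_r$, we get
\begin{equation}
\label{eq:B}
\sum_{A\in X}K(A,B)=\frac{E_{\kk}}{r\,|\Aut B|}\cdot[x^\mu]\Bigl(p_r^m\prod_{j<r}(1+p_j)^{k_j}\Bigr).
\end{equation}

The sums \eqref{eq:A} and \eqref{eq:B} have finitely many nonzero terms, so they are the integrals of $K$ over the fibers of the two projections. By the Fubini formula they are constructible, and the integral of \eqref{eq:A} over $X$ equals the integral of \eqref{eq:B} over $Y$.
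\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:young}, equation \eqref{eq:one} and Theorem \ref{th:count},
\begin{align*}
[x^\mu]\,\chi^{S_n}(\CM_{g,n})&=\sum_{\kk,m}\int_XP_{\kk,m}\,d\chi\\
&=[x^\mu]\sum_{\kk}\frac{E_{\kk}}{r\cdot\kk!}\Bigl(\sum_{m\ge0}\chi^{orb}(\CM_{h,s+m})\frac{p_r^m}{m!}\Bigr)\prod_{j<r}(1+p_j)^{k_j}.
\end{align*}
By Lemma \ref{lem:binom}, the sum over $m$ equals $\chi^{orb}(\CM_{h,s})(1+p_r)^{k_r}$. Since $\mu$ is arbitrary, the formula holds for $t=1$. Replacing each $x_i$ by $tx_i$ restores $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The series is a finite sum of rational functions. For $n=m=0$, Theorem \ref{th:count} reads $c_{\kk}=\int_{\CM_g}P_{\kk,0}\,d\chi$. This is the description of $c_{\kk}$ in \cite{gorsky} as the orbifold Euler characteristic of the space of pairs $(C,\tau)$ of type $\kk$. In particular, if $c_{\kk}\neq0$, then some curve of genus $g$ has an automorphism of order $r$. Wiman's theorem (see \cite{harvey}) says that such an order is at most $4g+2$.
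\end{proof}

\begin{remark}
The double count never forgets the colored points, so it also works for $g\le1$ and $n>2-2g$. One keeps only the pairs $(\kk,m)$ with $m>k_r$, that is, with $2-2h-s-m<0$. No others occur: $r(k_r-m)$ is the Euler characteristic of the union of the free orbits of color $0$, which is at most $2-2g-n<0$.
\end{remark}

\begin{example}
For $g=2$ the nonzero coefficients \eqref{eq:c} are as follows.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccc}
r&1&2&2&3&4&5&6&6&8&10\\
h&2&0&1&0&0&0&0&0&0&0\\
\lambda&\emptyset&1^6&1^2&1^4&1^2,2^2&1^3&1^2,2&2^2,3^2&1^2,4&1,2,5\\
\hline
\chi^{orb}(\CM_{h,s})&-\frac1{240}&-6&\frac1{12}&-1&-1&1&1&-1&1&1\\
E_{\kk}&1&1&4&6&2&12&2&2&4&4\\
c_{\kk}&-\frac1{240}&-\frac1{240}&\frac1{12}&-\frac1{12}&-\frac18&\frac25&\frac16&-\frac1{12}&\frac14&\frac25
\end{array}
$$
They add up to $\chi(\CM_2)=1$, and they agree with the coefficients found in \cite{gorsky2} by stratifying $\CM_2$ according to automorphism groups.
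\end{example}

\end{document}
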